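\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Sim}{\mathcal S}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}

\title{H\"older spectra of self-affine curves and refinable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hausdorff dimension of every level set of the pointwise H\"older exponent of a self-affine curve in $\R^d$ with invertible linear parts. No domination, positivity or irreducibility is assumed. The decreasing part of the spectrum is a Legendre transform. The increasing part is assembled from the spectra of the irreducible factors and from line segments caused by long blocks in the coding. We deduce that the Frisch--Parisi formula gives the whole increasing part of the spectrum of every continuous, compactly supported, dyadic refinable function other than a spline, and so of every continuous Daubechies wavelet. This extends work of Daubechies and Lagarias, of B\'ar\'any, Kiss and Kolossv\'ary, and of Allaart.
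\end{abstract}

\maketitle

\section{Introduction}
The functions of Takagi and Riesz--Nagy, the curves of de Rham and the scaling functions of wavelet theory all reproduce themselves, up to affine maps, on the pieces of a partition of their domain. Their regularity can change from point to point, and one asks for their H\"older spectrum, the Hausdorff dimension of the set of points with a prescribed H\"older exponent. The Frisch--Parisi formula predicts that it is the Legendre transform of a scaling function. The question is well understood when the regularity is governed by products of numbers, and partly understood for products of dominated matrices. Here we answer it for arbitrary invertible matrices.

Divide $[0,1]$ into at least two closed intervals $I_i$, $i\in J$, of lengths $r_i$, with $J$ finite, and call the interior division points \emph{nodes}. Let $g_i$ be an affine bijection of $[0,1]$ onto $I_i$, increasing or decreasing. Fix an integer $D\geq1$ and let $\Pi$ be the space of polynomials of degree less than $D$. A \emph{self-affine curve} is a continuous map $F:[0,1]\to\R^d$ such that
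\begin{equation}\label{funceq}
F(g_i(x))=A_iF(x)+P_i(x)\qquad(i\in J,\ x\in[0,1]),
\end{equation}
with matrices $A_i$ and $P_i\in\Pi^d$. For a function $u$ let $E(u,I)$ be the uniform distance from $u$ to $\Pi$ on the part of the interval $I$ where $u$ is defined. For a tuple of functions we take the maximum over its components. Put
$$h_u(x):=\liminf_{\rho\to0}\frac{\log E(u,B(x,\rho))}{\log\rho},\qquad S^\alpha(u):=\{x\,;\,h_u(x)=\alpha\}.$$
For $D=1$ this is the exponent of the increments $|u(y)-u(x)|$. For $\alpha<D$ the set $S^\alpha(u)$ is the level set of the usual pointwise H\"older exponent, in whose definition a polynomial may be subtracted. (To see this, compare best approximations on the balls $B(x,2^{-n})$ for consecutive $n$.) Our results hold for every $D$ and so cover both notions.

Daubechies and Lagarias related the local regularity of refinable functions to matrix products (see \cite{DL92}). They later verified the Frisch--Parisi formula for a family of examples and left its range of validity open (see \cite{DL94}). Jaffard treated self-similar functions with scalar multipliers (see \cite{Jaffard}), and Protasov studied the extreme and almost sure exponents of general self-affine curves (see \cite{Prot06}). For graphs in the plane, where the multipliers are again scalars, the spectrum was found by Allaart, following earlier work by himself and by Dubuc (see \cite{All18,All20,Dubuc}). He showed that it can contain a line segment which the usual formula misses. The closest work for matrices is that of B\'ar\'any, Kiss and Kolossv\'ary (see \cite{BKK}). They took $D=1$, assumed a dominated splitting and a non-degeneracy condition, and found the spectrum on a subinterval, and all of it under a further assumption. On the symbolic side, level sets of Lyapunov exponents have been studied under irreducibility or typicality (see \cite{Feng,BM}). This does not settle the problem, since $h_F$ is a lower limit, since it depends on both sides of a node, and since the matrices may be reducible.

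Our method comes from Troscheit's work on devil's staircases (see \cite{Tro}), which builds on that of Falconer and of Kesseb\"ohmer and Stratmann (see \cite{Falconer,KS}). There the behaviour of the function at a point is read from the coding, except where a long block of an extreme letter brings the point close to the end of a cylinder. Such blocks are counted with a pressure function for the upper bound and are attached to typical words at sparse times for the lower bound. We use this scheme with two kinds of block. The first again leads towards a node. The second makes the matrix product large in another irreducible factor.

Let $V$ be the span of $\Pi$ and the coordinates of $F$, and let $W:=V/\Pi$, with norm $\|u\|:=E(u,[0,1])$. For a word $w=i_1\ldots i_n$ put $g_w=g_{i_1}\circ\dots\circ g_{i_n}$, $I_w=g_w([0,1])$ and $r_w=|I_w|$. By (\ref{funceq}), $L_wu:=u\circ g_w$ defines an operator on $W$. \emph{We assume throughout that $W\neq0$ and that every $L_i$ is invertible.} The second condition holds whenever the $A_i$ are invertible.

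A subspace is \emph{invariant} if every $L_i$ preserves it. Let $W_1,\ldots,W_K$ be the non-isomorphic composition factors of $W$, that is, the distinct irreducible diagonal blocks in a block triangular form, and let $L^{(j)}_w$ be the operator induced on $W_j$. Let $U_j$ be the smallest invariant subspace for which $W/U_j$ has no factor $W_j$. We write $j\to k$ if $W_k$ is a factor of $U_j$, and we set
$$\gamma_j:=\min\{h_u(c)\,;\,u\in U_j,\ c\text{ a node}\}.$$
Define
$$T(q):=\inf\Big\{t\,;\,\sum_w\|L_w\|^qr_w^t<\infty\Big\},$$
where the sum is over all words, define $T_j(q)$ in the same way from $L_w^{(j)}$, and put
$$H(a):=\inf_{q\leq0}\,(qa+T(q)),\qquad H_j(a):=\inf_{q\geq0}\,(qa+T_j(q)).$$
If the letters of $w$ are drawn independently with probabilities $r_i$, then the ratio $\log\|L^{(j)}_w\|/\log r_w$ almost surely tends to a constant $\alpha_j$. Let $\alpha_0:=\min_j\alpha_j$. It will turn out to be the value of $h_F$ at Lebesgue almost every point. With the convention $\dim_H\varnothing=\max\varnothing=-\infty$, the spectrum is given by two theorems.

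\begin{Theo}\label{firstTheo}
For $\alpha>\alpha_0$ we have $\dim_HS^\alpha(F)=H(\alpha)$.
\end{Theo}

\begin{Theo}\label{secondTheo}
Let
$$\Gamma_j:=\{(a,s)\,;\,0\leq s\leq H_j(a)\},\qquad\Gamma_j^+:=\{(\gamma_j,0)\}\cup\bigcup_{k:\,j\to k}\Gamma_k,$$
and let $G(\alpha)$ be the maximum of $ts+(1-t)s'$ over all $j$, all $t\in[0,1]$ and all points
\begin{equation}\label{plan}
(a,s)\in\Gamma_j,\quad(a',s')\in\Gamma_j^+\quad\text{with}\quad s\geq s'\quad\text{and}\quad ta+(1-t)a'\leq\alpha.
\end{equation}
For $\alpha\leq\alpha_0$ we have $\dim_HS^\alpha(F)=G(\alpha)$. The same holds with $F$ replaced by any function or finite tuple $u$ in $V$ which generates $W$, meaning that it lies in no proper invariant subspace.
\end{Theo}

In words, one draws the graphs of the $H_j$ together with all chords which descend from $\Gamma_j$ to $\Gamma_j^+$, and takes the upper envelope. The result need not be concave or continuous, and it is not determined by the factors alone, as the last example of the paper shows. With a single factor it is a Legendre transform.

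\begin{Cor}\label{irrCor}
Let $W$ be irreducible. Put $\beta(q)=\max\{T(q),-q\gamma_1\}$ for $q\geq0$ and $\beta(q)=T(q)$ for $q<0$. Then $\dim_HS^\alpha(F)=\inf_{q\in\R}(q\alpha+\beta(q))$ for every $\alpha$.
\end{Cor}

Our main application is to continuous, compactly supported solutions of
\begin{equation}\label{refeq}
\varphi(x)=\sum_{k=0}^Nm_k\varphi(2x-k),\qquad m_k\in\R,\quad m_0m_N\neq0.
\end{equation}
Let $m(z)=\sum m_kz^k$. A \emph{reduced mask} is a polynomial $\mu(z)=m(z)p(z)/p(z^2)$, where $p$ is a real polynomial with $p(0)\neq0$, such that
\begin{equation}\label{reduced}
g(z^2)\nmid\mu(z)g(z)\quad\text{for every non-constant }g\in\R[z]\text{ with }g(0)\neq0.
\end{equation}
One is obtained by taking $p$ of the largest possible degree. Write $\mu(z)=\sum\mu_kz^k$ and $M_i=(\mu_{2k+i-l})_{0\leq k,l<\deg\mu}$ for $i\in\{0,1\}$. We call $\varphi$ a spline if it is a polynomial on every interval $[k,k+1]$.

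\begin{Theo}\label{thirdTheo}
Suppose that $\varphi$ is not a spline, let $F=(\varphi(\cdot+k))_{0\leq k<N}$ and let $D>N$. Then $M_0,M_1$ are invertible and irreducible and they represent $L_0,L_1$, so that
$$T(q)=\lim_{n\to\infty}\frac1n\log_2\sum_{i_1,\ldots,i_n}\|M_{i_1}\cdots M_{i_n}\|^q.$$
We have $\dim_HS^\alpha(F)=\inf_{q\in\R}(q\alpha+T(q))$ for every $\alpha$. If $f\neq0$ is a finite linear combination of the functions $\varphi(2^lx-k)$, $k,l\in\Z$, then
$$\dim_HS^\alpha(f)=\inf_{q\geq0}(q\alpha+T(q))\qquad\text{for all }\alpha\leq\alpha_0.$$
Moreover $\sum_IE(f,I)^q=2^{nT(q)+o(n)}$ for $q>0$, where $I$ runs over the dyadic intervals of length $2^{-n}$.
\end{Theo}

The last two statements are the Frisch--Parisi formula for $f$, on the whole range which positive moments can detect. No stability or sign condition is imposed on the mask. We make no claim about the spectrum of a single coordinate to the right of $\alpha_0$, nor about singular $L_i$, which Allaart allows in the scalar case.

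Section~\ref{thermoSect} collects the counting and dimension estimates and proves Theorem~\ref{firstTheo}. Section~\ref{secondSect} contains the upper and lower bounds for Theorem~\ref{secondTheo}, and Section~\ref{thirdSect} treats refinable functions. Examples follow in the final section.

\section{Thermodynamic Formalism and Proof of Theorem~\ref{firstTheo}}\label{thermoSect}
We write $X\lesssim Y$ if $X$ is at most a constant multiple of $Y$, and $X\asymp Y$ if also $Y\lesssim X$. Note that $L_{vw}=L_wL_v$ and $\|L_w\|\leq1$. By invertibility $\|L_{wi}\|\asymp\|L_w\|$ for $i\in J$, and $\|L_w^{-1}\|\leq r_w^{-C}$ for some $C$. The same is true on each factor, which we give the induced norm. Let $\Lambda_n$ be the set of words $w$ with $r_w\leq e^{-n}$ which have no proper prefix with this property.

The first lemma is a version of a familiar large deviation argument (compare \cite{Feng}).

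\begin{Lemma}\label{countLem}
Let $\Phi$ be a positive function on words with $\Phi(wi)\asymp\Phi(w)$, and suppose that $\max_{b\in\B}\Phi(vbw)\gtrsim\Phi(v)\Phi(w)$ for some finite set of words $\B$. Let $T_\Phi(q)$ be the abscissa of convergence of $\sum_w\Phi(w)^qr_w^t$ and let $H_\Phi(a)=\inf_{q\geq0}(qa+T_\Phi(q))$. Then $T_\Phi(q)=\sup_a(H_\Phi(a)-qa)$ for $q\geq0$. If $H_\Phi(a)>-\infty$, then $0\leq H_\Phi(a)\leq1$ and there are non-empty sets $\C_n\subseteq\Lambda_n$ with
$$\#\C_n\geq e^{nH_\Phi(a)-o(n)}\quad\text{and}\quad\min_{w\in\C_n}\Phi(w)\geq e^{-na-o(n)}.$$
\end{Lemma}
\begin{proof}
Let $N(n,a)=\#\{w\in\Lambda_n\,;\,\Phi(w)\geq e^{-na}\}$ and
$$\sigma(a)=\inf_{\epsilon>0}\limsup_{n\to\infty}\frac1n\log N(n,a+\epsilon).$$
This function is non-decreasing and upper semicontinuous, with values in $\{-\infty\}\cup[0,1]$. Take $a',a''$ at which it is finite, $t\in[0,1]$ and $\epsilon>0$, and put $a=ta'+(1-t)a''$. Choose a large $n'$ with $N(n',a'+\epsilon)\geq e^{n'(\sigma(a')-\epsilon)}$, and choose $n''$ likewise for $a''$. For much larger $n$, string together $\lfloor(1-\epsilon)tn/n'\rfloor$ words of the first kind and $\lfloor(1-\epsilon)(1-t)n/n''\rfloor$ of the second, inserting at each step the word of $\B$ given by the hypothesis. The result can be extended by $O(\epsilon n)$ letters to a word $w\in\Lambda_n$, and $\Phi(w)\geq e^{-n(a+O(\epsilon))}$. The chosen words can be recovered from $w$ and the inserted words, and for the latter there are $e^{O(\epsilon n)}$ possibilities. Hence
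$$\liminf_{n\to\infty}\frac1n\log N(n,a+O(\epsilon))\geq t\sigma(a')+(1-t)\sigma(a'')-O(\epsilon).$$
So $\sigma$ is concave, and the upper limit in its definition can be replaced by a lower limit.

We have $T_\Phi(q)=\limsup\frac1n\log\sum_{w\in\Lambda_n}\Phi(w)^q$. Cutting the bounded range of $\frac1n\log\Phi(w)$ into short intervals gives $T_\Phi(q)=\sup_a(\sigma(a)-qa)$ for $q\geq0$. For $q<0$ this supremum is infinite. Legendre duality now gives $\sigma=H_\Phi$, and the sets $\C_n$ are found by letting $\epsilon$ tend to $0$ slowly with $n$.
\end{proof}

Let $\EE$ denote expectation over words of length $n$, the word $w$ having probability $r_w$. We use the following form of the law of large numbers of Furstenberg and Kifer (see \cite{FurKif} and \cite[Theorem 4.28]{BQ}). For an irreducible family of invertible matrices, $\frac1n\EE\log\|L_wy\|$ converges to $\lim\frac1n\EE\log\|L_w\|$, uniformly over unit vectors $y$.

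\begin{Lemma}\label{typLem}
We have $q\alpha_j+T_j(q)\geq1$ for all real $q$, so that $H_j(\alpha_j)=1$. Moreover $H_j(a)<1$ for $a<\alpha_j$, and $H(a)<1$ for $a>\alpha_0$.
\end{Lemma}
\begin{proof}
By Jensen's inequality $\EE[\|L_w^{(j)}\|^qr_w^{-q\alpha_j-\eta}]\to\infty$ for every $\eta>0$, which gives the first claim.

If $a<\alpha_j$, fix $n$ with $\EE\log(\|L_w^{(j)}\|r_w^{-a})<0$. Then $\EE[\|L_w^{(j)}\|^qr_w^{-qa-\eta}]<1$ for some small $q,\eta>0$. By submultiplicativity $T_j(q)\leq1-qa-\eta$.

If $a>\alpha_0=\alpha_j$, fix $n$ with $\inf_y\EE\log(\|L_w^{(j)}y\|r_w^{-a})>0$, where $y$ runs over the unit vectors of $W_j$. Then $\sup_y\EE[\|L_w^{(j)}y\|^qr_w^{-qa-\eta}]<1$ for some small $q<0$ and $\eta>0$. Iterating, we find that $\sum_w\|L^{(j)}_wy\|^qr_w^{1-qa-\eta}$ converges. Since $\|L_w\|\geq\|L_w^{(j)}y\|$, we get $T(q)\leq1-qa-\eta$.
\end{proof}

All lower bounds will come from the next lemma. The connecting words in it may depend on later choices as well as on earlier ones.

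\begin{Lemma}\label{massLem}
Let $\C_n\subseteq\Lambda_n$ be non-empty sets with $\sum_{i\leq n}\log\#\C_i\geq sn^2/2-o(n^2)$. Choose $w_n\in\C_n$ independently and uniformly. Let $b_1,b_2,\ldots$ be words from a fixed finite set which depend measurably on the sequence $(w_n)$, and let $\nu$ be the distribution of the point with coding $b_1w_1b_2w_2\ldots$. Then $\nu$ vanishes on every set of Hausdorff dimension less than $s$.
\end{Lemma}
\begin{proof}
The word $z=b_1w_1\ldots b_nw_n$ has $r_z=e^{-n^2/2+O(n)}$. An interval $I$ of length $e^{-n^2/2}$ meets $I_z$ for at most $e^{O(n)}$ words $z$ of this size. Each $z$ comes from at most $e^{O(n)}$ choices of $(w_1,\ldots,w_n)$, because these are determined by $z$ and $b_1,\ldots,b_n$. Thus $\nu(I)\leq e^{O(n)}\prod_{i\leq n}(\#\C_i)^{-1}\leq|I|^{s-o(1)}$. The same estimate follows for intervals of any length, and the mass distribution principle applies.
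\end{proof}

\subsection{Exponent and matrix products}
The coordinates of $F$ span $W$, and $\Pi$ is preserved by affine changes of variable. Therefore
\begin{equation}\label{osc}
E(F,I)\asymp\sup_{\|u\|\leq1}E(u,I),\qquad E(u,I_w)=\|L_wu\|,\qquad E(F,I_w)\asymp\|L_w\|.
\end{equation}
For the decreasing part of the spectrum nothing more is needed, since we can keep away from the nodes.

\begin{proof}[Proof of Theorem~\ref{firstTheo}]
Let $h_F(x)\geq\alpha$, $q\leq0$ and $\epsilon>0$. By (\ref{osc}) all long prefixes $w$ of a coding of $x$ satisfy $\|L_w\|\leq r_w^{\alpha-\epsilon}$. The sum of $r_w^{q(\alpha-\epsilon)+T(q)+\epsilon}$ over all words with this property is at most $\sum_w\|L_w\|^qr_w^{T(q)+\epsilon}<\infty$. If the exponent is negative there are only finitely many such words. It follows that
\begin{equation}\label{upperDec}
\dim_H\{h_F\geq\alpha\}\leq H(\alpha).
\end{equation}

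Now let $\alpha>\alpha_0$ and $H(\alpha)>-\infty$. Lemma~\ref{countLem} applies to $\Phi(w)=1/\|L_w\|$ and $a=-\alpha$, with $\B$ consisting of the empty word. It gives sets $\C_n$ of at least $e^{nH(\alpha)-o(n)}$ words with $\|L_w\|\leq e^{-n\alpha+o(n)}$. In Lemma~\ref{massLem} take all $b_n$ equal to a word $b$ with $I_b\subset(0,1)$, and put $z_n=bw_1\ldots bw_n$. The resulting point $x$ lies in $I_{z_nb}$, so that $B(x,\kappa r_{z_n})\subseteq I_{z_n}$ for a constant $\kappa>0$. Thus
$$E(F,B(x,\kappa r_{z_n}))\lesssim\|L_{z_n}\|\leq r_{z_n}^{\alpha-o(1)}.$$
As $\log r_{z_{n+1}}/\log r_{z_n}\to1$, we have $h_F(x)\geq\alpha$.

The function $H$ is concave, $H(0)=1$, and $H(\alpha)<1$ by Lemma~\ref{typLem}. Hence $H(\alpha')<H(\alpha)$ for all $\alpha'>\alpha$, and (\ref{upperDec}) shows that $\nu\{h_F>\alpha\}=0$. So $\nu$ is carried by $S^\alpha(F)$, which therefore has dimension at least $H(\alpha)$.
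\end{proof}

\section{Proof of Theorem~\ref{secondTheo}}\label{secondSect}
Reduction to irreducible blocks was used by Feng and K\"aenm\"aki to study equilibrium states (see \cite{FengKae}). We also need to know how the blocks are coupled. Let $\A$ be the algebra spanned by the $L_w$, including the identity, and fix a finite set of words $\B$, containing the empty word, such that the $L_b$, $b\in\B$, span $\A$. By Wedderburn's principal theorem (see \cite[Chapter 11]{Pierce}),
$$\A=\Sim_1\oplus\dots\oplus\Sim_K\oplus\Rad,$$
where $\Rad$ is an ideal with $\Rad^{\dim W}=0$ and the $\Sim_j$ are simple algebras which annihilate one another and whose identities $e_j$ add up to $1$. The algebra $\Sim_j$ acts faithfully on $W_j$, and the other summands act there as zero. So the component $S_w^{(j)}\in\Sim_j$ of $L_w$ is multiplicative in $w$, and $\|S_w^{(j)}\|\asymp\|L_w^{(j)}\|$. A subquotient of $W$ has the factor $W_j$ exactly when $e_j$ does not vanish on it. Therefore
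\begin{equation}\label{algebra}
U_j=\A e_jW,\qquad\text{and}\qquad j\to k\iff e_k\A e_j\neq0.
\end{equation}

The second inequality in (i) below is due to Feng (see \cite{Feng}).

\begin{Lemma}\label{bridgeLem}
The following estimates hold uniformly in the words $v,w$, the maxima being taken over $b\in\B$.
\begin{enumerate}[(i)]
\item If $j\to k$, then $\max\|L_{vbw}\|\gtrsim\|L_v^{(j)}\|\|L_w^{(k)}\|$. For every $j$ we also have $\max\|L^{(j)}_{vbw}\|\gtrsim\|L_v^{(j)}\|\|L_w^{(j)}\|$.
\item If a linear functional $\xi$ does not vanish on $U_j$, then $\max\|\xi L_{vb}\|\gtrsim\|L_v^{(j)}\|$.
\item If $u$ generates $W$, then $\max\|XL_{vb}u\|\gtrsim r_v^C\|X\|$, uniformly over linear maps $X$ from $W$ to a normed space.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $n\geq0$ be the largest integer with $\mathcal X:=e_k\Rad^ne_j\neq0$, where $\Rad^0=\A$. For $X\in\mathcal X$ we have
$$e_kL_wXL_ve_j=S_w^{(k)}XS_v^{(j)},$$
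since the remaining terms lie in $e_k\Rad^{n+1}e_j$. If $S\in\Sim_k$ and $S'\in\Sim_j$ are non-zero, then $S\mathcal XS'\neq0$. Indeed, $\mathcal X$ is stable under $\Sim_k$ on the left and $\Sim_j$ on the right, so that otherwise simplicity would give $e_k\mathcal Xe_j=0$. By compactness the maximum of $\|SXS'\|$ over the unit ball of $\mathcal X$ is $\gtrsim\|S\|\|S'\|$. Expanding $X$ in terms of the $L_b$ gives the first inequality. The second is the first one applied to $W_j$ in place of $W$.

(ii) The kernel $Z$ of the seminorm $y\mapsto\max|\xi(L_by)|$ is invariant and does not contain $U_j$. So $W_j$ is a factor of $W/Z$. The left side of (ii) is comparable to the norm of $L_v$ on $W/Z$, which is $\gtrsim\|L_v^{(j)}\|$.

(iii) Every unit vector of $W$ has the form $\sum_lY_lu_l$, where the $u_l$ are the components of $u$ and the $Y_l\in\A$ are bounded. Since $L_v^{-1}\in\A$, we can write $Y_lL_v^{-1}$ as a combination of the $L_b$ with coefficients $O(r_v^{-C})$. The unit vector is thus a combination of the vectors $L_{vb}u_l$ with coefficients of that size.
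\end{proof}

We turn to the blocks which lead to a node. They either give nothing new or detect a jump in a derivative.

\begin{Lemma}\label{nodeLem}
For each $j$ at least one of the following holds.
\begin{enumerate}[(a)]
\item $(\gamma_j,0)\in\Gamma_k$ for some $k$ with $j\to k$.
\item There are a node $c$ and a linear functional $\xi$ on $W$, not vanishing on $U_j$, such that $E(u,B(c,\rho))\geq\rho^{\gamma_j+o(1)}|\xi(u)|$ as $\rho\to0$, uniformly in $u\in W$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a node $c$ and $u_0\in U_j$ with $h_{u_0}(c)=\gamma_j$. Put $B_+=[c,c+\rho]$ and $B_-=[c-\rho,c]$. We first find linear projections $P_\pm$ of $V$ onto $\Pi$ such that, uniformly in $u\in V$,
\begin{equation}\label{taylor}
\sup_{B_\pm}|u-P_\pm u|\leq\rho^{o(1)}E(u,B_\pm).
\end{equation}
Fix a side. Each end of $[0,1]$ lies in just one $I_i$ and is the image of an end under $g_i$. So the cylinders which adjoin $c$ on the chosen side are coded by the prefixes of a word $zyyy\ldots$, where $g_y$ fixes an end of $[0,1]$. The operator $Yu=u\circ g_y$ is invertible on $\Pi$ and on $W$, hence on $V$. Split $V=\bigoplus_\theta V_\theta$ according to the moduli $\theta$ of its eigenvalues. As $\Pi$ is invariant, there is a projection $P$ onto $\Pi$ which preserves each $V_\theta$. For $u=\sum u_\theta$ the Jordan form gives
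$$\|Y^n(u-Pu)\|_\infty\lesssim n^{\dim V}\sum_\theta\theta^n\|u_\theta\|\lesssim n^{2\dim V}\|L_y^nu\|,$$
where the last two norms are those of $W$. Apply this to $u\circ g_z$, with $n$ the largest integer such that $B_\pm\subseteq I_{zy^n}$. Since $E(u,B_\pm)\asymp\|L_y^nL_zu\|$, we obtain (\ref{taylor}) with $P_\pm u=(P(u\circ g_z))\circ g_z^{-1}$.

Write $P_+u-P_-u=\sum_{l<D}\xi_l(u)(x-c)^l$. The functionals $\xi_l$ vanish on $\Pi$, so they are defined on $W$. By (\ref{taylor}), a best approximation to $u$ on $B(c,\rho)$ differs from $P_\pm u$ on $B_\pm$ by at most $\rho^{o(1)}E(u,B(c,\rho))$. Comparing coefficients,
$$\rho^l|\xi_l(u)|\leq\rho^{o(1)}E(u,B(c,\rho)).$$
This gives (b) if $\xi_l(u_0)\neq0$ for some $l\leq\gamma_j$. Otherwise we use
$$E(u_0,B(c,\rho))\leq\rho^{o(1)}\big(E(u_0,B_+)+E(u_0,B_-)\big)+\sum_l\rho^l|\xi_l(u_0)|.$$
It shows that on one side $E(u_0,B_\pm)\geq\rho^{\gamma_j+o(1)}$ along a sequence of radii. The corresponding $L_y$ then has spectral radius at least $r_y^{\gamma_j}$ on $U_j$, and hence on some factor $W_k$ of $U_j$. The words $y^n$ alone give $T_k(q)\geq-q\gamma_j$ for $q\geq0$, which is (a).
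\end{proof}

The sets $\Gamma_j$ are closed and convex, lie in $[0,\infty)\times[0,1]$ and contain $[\alpha_j,\infty)\times[0,1]$. We may therefore keep $a$ and $a'$ bounded in (\ref{plan}), and the maximum defining $G$ is attained whenever (\ref{plan}) can be satisfied.

\subsection{Upper bound}
The first step splits the coding of a point into a bounded number of stretches, one for each factor that is used, followed by a block leading to a node.

\begin{Lemma}\label{splitLem}
For $x\in[0,1]$ and $\rho\leq1/2$ there are a word $v=v_1\ldots v_p$ with $p\leq\dim W$, indices $j_1,\ldots,j_p$ with $j_l\to j_{l'}$ whenever $l<l'$, and a node $c$, such that $x\in I_v$, $|x-g_v(c)|\leq\rho\leq r_v$ and
$$E(F,B(x,\rho))\leq\rho^{o(1)}\Big(\frac\rho{r_v}\Big)^{\gamma}\prod_{l=1}^p\|L_{v_l}^{(j_l)}\|,\qquad\text{where }\gamma=\max_l\gamma_{j_l}.$$
\end{Lemma}
\begin{proof}
Let $v$ be the longest word with $B(x,\rho)\cap[0,1]\subseteq I_v$. Then $\rho\leq r_v$, the ball contains $g_v(c)$ for some node $c$, and
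$$E(u,B(x,\rho))\leq E(L_vu,B(c,2\rho/r_v))\qquad(u\in W).$$
Write $L_i=\sum_jS_i^{(j)}+R_i$ with $R_i\in\Rad$ and expand the product $L_v$. We get $O(|\log\rho|^{\dim W})$ non-zero terms of the form
$$S_{v_p}^{(j_p)}R_{i_{p-1}}\cdots R_{i_1}S_{v_1}^{(j_1)},\qquad v=v_1i_1v_2\ldots i_{p-1}v_p,\quad p\leq\dim W,$$
where $S_w^{(j)}=e_j$ for the empty word. By (\ref{algebra}), such a term has $j_l\to j_{l'}$ for $l<l'$, and its range lies in every $U_{j_l}$. Using a basis of $U_j$ we see that $E(u,B(c,\delta))\leq C_\epsilon\delta^{\gamma_j-\epsilon}\|u\|$ for $u\in U_j$, $\delta\leq2$ and $\epsilon>0$. Choose the term for which $(\rho/r_v)^\gamma\prod_l\|L_{v_l}^{(j_l)}\|$ is largest, and absorb each letter $i_l$ into $v_l$ at the cost of a constant.
\end{proof}

\begin{Lemma}\label{upperLem}
For every $\alpha$ we have $\dim_H\{h_F\leq\alpha\}\leq G(\alpha)$.
\end{Lemma}
\begin{proof}
Choose an integer $p$, indices $j_1,\ldots,j_p$ and rationals $q_1,\ldots,q_p\geq0$ and $\eta>0$. The weights
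$$\lambda(v_1,\ldots,v_p)=\prod_{l=1}^p\|L_{v_l}^{(j_l)}\|^{q_l}\,r_{v_l}^{T_{j_l}(q_l)+\eta}$$
have a finite sum. For $s\geq0$ call $x$ \emph{$s$-regular} if, for each such choice,
$$\lambda(v_1,\ldots,v_p)\lesssim|x-g_{v_1\ldots v_p}(c)|^s$$
over all words $v_1,\ldots,v_p$ and all nodes $c$. Every point is $0$-regular. Let $s>0$. A point which is not $s$-regular is either one of the countably many points $g_v(c)$ or, for one of countably many choices, lies in infinitely many of the balls with centre $g_{v_1\ldots v_p}(c)$ and radius $\lambda(v_1,\ldots,v_p)^{1/s}$. These points form a set of zero $s$-dimensional Hausdorff measure. It is therefore enough to show that $G(\alpha)\geq s$ whenever some $s$-regular point $x$ has $h_F(x)\leq\alpha$.

Apply Lemma~\ref{splitLem} along a sequence of radii which realises $h_F(x)$. After passing to a subsequence, $p$ and the $j_l$ are fixed and
$$\frac{\log r_{v_l}}{\log\rho}\to t_l,\qquad\frac{\log\|L_{v_l}^{(j_l)}\|}{\log\rho}\to t_la_l,$$
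with $0\leq a_l\leq C$. Put $t_{p+1}=1-\sum_{l\leq p}t_l$ and $a_{p+1}=\gamma$. Then $(t_l)$ is a probability vector and $\sum_{l\leq p+1}t_la_l\leq\alpha$.

For $n\leq p$ the point $x$ is within $r_{v_1\ldots v_n}$ of $g_{v_1\ldots v_n}(c)$. Regularity gives
$$\sum_{l\leq n}t_l\big(q_la_l+T_{j_l}(q_l)+\eta\big)\geq s\sum_{l\leq n}t_l.$$
For $n=p$ the right side can be replaced by $s$, since $|x-g_v(c)|\leq\rho$. Discard the indices with $t_l=0$ and take the infimum over $\eta$ and the $q_l$, noting that the $T_j$ are convex and finite, hence continuous. With $s_l=H_{j_l}(a_l)$ and $s_{p+1}=0$ we obtain
\begin{equation}\label{prefix}
\sum_{l\leq n}t_l(s_l-s)\geq0\qquad(n\leq p+1).
\end{equation}
In particular each $s_l$ is finite, so $(a_l,s_l)\in\Gamma_{j_l}$ for $l\leq p$ by Lemmas~\ref{countLem} and~\ref{bridgeLem}(i).

Going from left to right, (\ref{prefix}) lets us cancel each negative term against unused parts of earlier positive terms. This writes $(t_l)$ as a convex combination of probability vectors of two types. Those of the first type sit on one index with $s_l\geq s$. Those of the second sit on two indices $l<l'$ with $s_l>s>s_{l'}$ and give these two numbers the mean $s$. For at least one of the vectors the mean of the $a_l$ is at most $\alpha$. Since $j_l\to j_{l'}$ for $l<l'\leq p$, and since $\gamma_{j_l}\leq a_{p+1}$, this vector yields a choice in (\ref{plan}) of value at least $s$.
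\end{proof}

\subsection{Lower bound}
Let $u$ generate $W$. By (\ref{osc}) we have $h_u\geq h_F$, so Lemma~\ref{upperLem} also holds for $h_u$. As before, we construct a measure on $\{h_u\leq\alpha\}$ and use strict monotonicity to place it on $S^\alpha(u)$.

\begin{Lemma}\label{strictLem}
If $\alpha'<\alpha\leq\alpha_0$ and $G(\alpha)>-\infty$, then $G(\alpha')<G(\alpha)$.
\end{Lemma}
\begin{proof}
We may assume that $G(\alpha')$ is finite, and we take a maximiser in (\ref{plan}) for $\alpha'$. By Lemma~\ref{typLem} every point of height $1$ in some $\Gamma_k$ has abscissa at least $\alpha_0$, so $G(\alpha')<1$. For small $\delta>0$ define
$$\tilde t=(1-\delta)t+\delta,\qquad\tilde t\cdot(\tilde a,\tilde s)=(1-\delta)t\cdot(a,s)+\delta\cdot(\alpha_j,1).$$
Then $(\tilde a,\tilde s)\in\Gamma_j$ and $\tilde s\geq s\geq s'$. The new choice satisfies (\ref{plan}) for $\alpha$ and has value $(1-\delta)G(\alpha')+\delta>G(\alpha')$.
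\end{proof}

\begin{Lemma}\label{lowerLem}
If $G(\alpha)>-\infty$, there is a probability measure on $\{h_u\leq\alpha\}$ which vanishes on all sets of dimension less than $G(\alpha)$.
\end{Lemma}
\begin{proof}
Take a maximiser in (\ref{plan}). By Lemma~\ref{nodeLem}, and since $j\to j$, we may assume that we are in one of two cases. In the \emph{factor case}, $(a',s')\in\Gamma_k$ with $j\to k$. In the \emph{node case}, $t<1$, $(a',s')=(\gamma_j,0)$, and $c$ and $\xi$ are as in Lemma~\ref{nodeLem}(b).

Choose integers $0=N_0<N_1<\dots$ with $N_{l-1}/N_l\to0$, and put $N_l'=\max\{N_{l-1},\lfloor\sqrt tN_l\rfloor\}$. For $N_{l-1}<n\leq N'_l$ let $\C_n$ be given by Lemma~\ref{countLem} for $\|L_w^{(j)}\|$ and $a$. For $N_l'<n\leq N_l$, in the factor case, let it be given by the same lemma for $\|L_w^{(k)}\|$ and $a'$. In the node case, cut a fixed coding of $c$, starting from its first letter, into consecutive words belonging to $\Lambda_{N_l'+1},\ldots,\Lambda_{N_l}$, and let $\C_n$ consist of the word in $\Lambda_n$.

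We check the hypothesis of Lemma~\ref{massLem} for the value $G(\alpha)=ts+(1-t)s'$. Up to errors $o(n)$, the number $\log\#\C_n$ is at least $ns$ in the first part of each round and at least $ns'$ in the second. Let $\Delta_n$ be the sum of these lower bounds up to $n$, less $G(\alpha)\sum_{i\leq n}i$. Then $\Delta_{N_l}=o(N_l^2)$. Because $s\geq G(\alpha)\geq s'$, the sequence $\Delta_n$ does not decrease in the first part of a round and does not increase in the second. If $t>0$, then $n\asymp N_l$ in the second part, and so $\Delta_n\geq-o(n^2)$ throughout. If $t=0$, then $\Delta_n=0$.

We now choose the connecting words, always taking the first suitable one in a fixed ordering of $\B$. Put $\rho=e^{-N_l^2/2}$, and let $z$ be the word built in the first $l-1$ rounds, so that $r_z=\rho^{o(1)}$. Join the words $w_n$, $N_{l-1}<n\leq N_l'$, one after another by means of Lemma~\ref{bridgeLem}(i). This gives a word $v$, possibly empty, with
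$$r_v=\rho^{t+o(1)}\quad\text{and}\quad\|L_v^{(j)}\|\geq\rho^{ta+o(1)}.$$

In the factor case we join the remaining words of the round in the same way to get $v'$ with $r_{v'}=\rho^{1-t+o(1)}$ and $\|L_{v'}^{(k)}\|\geq\rho^{(1-t)a'+o(1)}$. By Lemma~\ref{bridgeLem}(i) and (iii) there are $b,b'\in\B$ such that the word $z'=zbvb'v'$ satisfies
$$E(u,I_{z'})=\|L_{vb'v'}L_{zb}u\|\geq\rho^{ta+(1-t)a'+o(1)}\geq\rho^{\alpha+o(1)}.$$

In the node case let $v'$ be the plain concatenation of the remaining words, so that $c\in I_{v'}$ and $r_{v'}=\rho^{1-t+o(1)}$. By Lemma~\ref{bridgeLem}(ii) and (iii) there are $b,b'\in\B$ such that $y=zbvb'$ satisfies $|\xi(L_yu)|\geq\rho^{ta+o(1)}$. Put $z'=yv'$. For $x\in I_{z'}$ we have $g_y(B(c,r_{v'}))\subseteq B(x,2r_{z'})$, and therefore
$$E(u,B(x,2r_{z'}))\geq E(L_yu,B(c,r_{v'}))\geq\rho^{ta+(1-t)\gamma_j+o(1)}\geq\rho^{\alpha+o(1)}.$$

In both cases $z'$ is the word built in $l$ rounds and $r_{z'}=\rho^{1+o(1)}$. Hence the limit point has $h_u(x)\leq\alpha$. At most three words of $\B$ stand between $w_n$ and $w_{n+1}$, so Lemma~\ref{massLem} applies.
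\end{proof}

Let $\alpha\leq\alpha_0$ with $G(\alpha)>-\infty$. By Lemmas~\ref{upperLem} and~\ref{strictLem} the measure just constructed gives no mass to $\{h_u<\alpha\}$. It is therefore carried by $S^\alpha(u)$, and Theorem~\ref{secondTheo} is proved. The sets $\{h_F\leq\alpha_0-\epsilon\}$ and $\{h_F\geq\alpha_0+\epsilon\}$ have dimension less than $1$, so $h_F=\alpha_0$ almost everywhere.

\begin{proof}[Proof of Corollary~\ref{irrCor}]
With one factor, $T_1=T$ and the chords in (\ref{plan}) fill the convex hull of $\Gamma_1$ and $(\gamma_1,0)$. So $G$ is concave, non-decreasing and upper semicontinuous, and $\sup_\alpha(G(\alpha)-q\alpha)=\beta(q)$ for $q\geq0$ by Lemma~\ref{countLem}. Hence $G(\alpha)=\inf_{q\geq0}(q\alpha+\beta(q))$. By Lemma~\ref{typLem}, $q\alpha_0+\beta(q)\geq1=\beta(0)$ for all $q$. The infimum over $\R$ may thus be restricted to $q\geq0$ if $\alpha\leq\alpha_0$, and to $q\leq0$ otherwise.
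\end{proof}

\section{Proof of Theorem~\ref{thirdTheo}}\label{thirdSect}
Here $g_i(x)=(x+i)/2$ for $i\in\{0,1\}$. The function $\varphi$ vanishes outside $[0,N]$, so $F$ satisfies (\ref{funceq}), although the $A_i$ may be singular. Put $n=\deg\mu$. The passage to a reduced mask goes back to Jia and Wang (see \cite{JW}), and the kernels and invariant subspaces of the two matrices were described by Protasov (see \cite{Prot07}). We include short proofs of the facts we need.

\begin{Lemma}\label{irrLem}
If $n\geq1$, then $M_0$ and $M_1$ are invertible and have no common invariant subspace other than $0$ and $\R^n$. The eigenvalues of $M_1^{-1}M_0$ are the zeros of $\mu(-z)$.
\end{Lemma}
\begin{proof}
Identify column vectors with polynomials $y$ of degree less than $n$. Then
\begin{equation}\label{evenodd}
\mu(z)y(z)=(M_0y)(z^2)+z\,(M_1y)(z^2).
\end{equation}
Since $\mu(0)\neq0$, the greatest common divisor of $\mu(z)$ and $\mu(-z)$ is an even polynomial, and so it is constant by (\ref{reduced}). If $M_iy=0$, then $\mu(z)y(z)=\pm\mu(-z)y(-z)$. Hence $\mu(-z)$ divides $y$, and $y=0$.

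Let $y'$ be the remainder of $zy$ on division by $\mu(-z)$. The quotient is a constant and $\mu(z)\mu(-z)$ is even, so (\ref{evenodd}) gives $M_1y'=M_0y$. Thus $M_1^{-1}M_0$ is multiplication by $z$ in $\R[z]/(\mu(-z))$. A non-zero invariant subspace is therefore an ideal of this ring, and consists of the multiples of a divisor $g$ of $\mu(-z)$ with $\deg g<n$. Taking $y=g$ in (\ref{evenodd}) shows that $g(z^2)$ divides $\mu(z)g(z)$. So $g$ is constant.
\end{proof}

\begin{Lemma}\label{genLem}
For $D>N$ there is a distribution $\chi$, supported in $[0,n]$, such that $\varphi^{(D)}=\sum_kp_k\chi(\cdot-k)$ and $\chi=2^D\sum_k\mu_k\chi(2\cdot-k)$, where $p(z)=\sum_kp_kz^k$.
\end{Lemma}
\begin{proof}
The meromorphic function $\Psi(\zeta)=\hat\varphi(\zeta)/p(e^{-i\zeta})$ satisfies $\Psi(2\zeta)=\frac12\mu(e^{-i\zeta})\Psi(\zeta)$. If $\zeta$ is a pole, then so is $\zeta/2$. Poles cannot accumulate, so the only possible one is $0$, and its order is at most $N$. Hence $(i\zeta)^D\Psi(\zeta)$ is entire.

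Suppose that the Fourier transform of a compactly supported distribution $f$ vanishes wherever $e^{-i\zeta}=z_0$. By Poisson summation $\sum_{k\in\Z}z_0^{-k}f(\cdot-k)=0$. So $-\sum_{k\geq0}z_0^{-k-1}f(\cdot-k)$ has compact support, and its transform is $\hat f(\zeta)/(e^{-i\zeta}-z_0)$. Starting from $\varphi^{(D)}$ and removing the linear factors of $p$ in turn, we find a compactly supported $\chi$ with $\hat\chi=(i\zeta)^D\Psi$. Both equations follow. The first shows that $\chi$ is real, and the second confines its support to $[0,n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thirdTheo}]
For a row vector $y\in\R^n$ let $\Theta y$ be the restriction of $\sum_{0\leq k<n}y_k\chi(\cdot+k)$ to $(0,1)$. By Lemma~\ref{genLem}, differentiating $D$ times embeds $W$ in the image of $\Theta$, and $u^{(D)}=\Theta y$ implies $(L_iu)^{(D)}=\Theta(yM_i)$. Since $\varphi$ is not a spline, $W\neq0$. Lemma~\ref{irrLem} now shows that $\Theta$ is injective and that $W$ is isomorphic to $\R^n$, with $L_i$ acting as $y\mapsto yM_i$. The limit defining $T(q)$ exists by submultiplicativity of the norm.

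Next we show that the node contributes nothing. Let $V'$ be the finite dimensional space of functions on $[-1,1]$ spanned by $\Pi$ and the integer translates of $\varphi$. On $(-1,1)$ the $D$-th derivative of $u\in V'$ has the form $\sum_{k=0}^ny_k\chi(\cdot+k)$. If it vanishes on $(0,1)$ and on $(-1,0)$, then $y_0=\dots=y_{n-1}=0$ and $y_1=\dots=y_n=0$, and so $u\in\Pi$. Two seminorms on $V'$ with the same kernel are equivalent, which gives
$$E(u,[-1,1])\lesssim E(u,[-1,0])+E(u,[0,1])\qquad(u\in V').$$
Let $u$ be a combination of integer translates of $\varphi$, and let $c\in\frac12\Z$. By (\ref{refeq}) the function $x\mapsto u(c+2^{-l}x)$ belongs to $V'$ for $l\geq1$. Hence $E(u,B(c,2^{-l}))\lesssim\max_{|w|=l}\|L_w\|$, and so, if $h_u(c)$ is finite,
\begin{equation}\label{nodeBound}
T(q)\geq-q\,h_u(c)\qquad(q\geq0).
\end{equation}
In particular $\beta=T$ in Corollary~\ref{irrCor}, which gives the spectrum of $F$.

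After rescaling we may assume that $f$ is a finite combination of integer translates of $\varphi$. Then $f^{(D)}$ is a non-trivial finite combination of translates of $\chi$. Since $\Theta$ is injective, at least one of the pieces $f(\cdot+k)|_{[0,1]}$ is non-zero in $W$. Every non-zero piece generates $W$, so Theorem~\ref{secondTheo} applies to it, and the other pieces are polynomials. By (\ref{nodeBound}) the exponents of $f$ at the integers do not lie to the left of the spectrum, so these points do not affect the formula. Finally, a non-zero piece $u$ satisfies $\|L_wu\|\lesssim\|L_w\|\lesssim\max_{b\in\B}\|L_{bw}u\|$ by Lemma~\ref{bridgeLem}(iii). Summing $q$-th powers gives the last statement.
\end{proof}

\section{Examples}

\paragraph{Example - Daubechies wavelets}
The Daubechies scaling function of order $k\geq2$ has mask $m(z)=2^{1-k}(1+z)^kQ(z)$. Here $Q$ has degree $k-1$, its zeros all lie strictly on one side of the unit circle, and $m(z)m(1/z)+m(-z)m(-1/z)=4$ (see \cite{Daub}). Taking $p=(1-z)^k$ gives $\mu=2^{1-k}Q$, and the identity shows that $\mu$ has no pair of zeros $\pm z$.

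We check that $\mu$ is reduced. Suppose that $g$ violates (\ref{reduced}) and let $Z$ be its set of zeros. Both square roots of a point of $Z$ are zeros of $\mu g$, so at least one is in $Z$. Squaring therefore permutes $Z$. It follows that $Z$ lies on the unit circle and that just one of the two square roots is in $Z$. The other is then a zero of $\mu$ on the unit circle, which is impossible.

Theorem~\ref{thirdTheo} thus gives the increasing part of the spectrum of the scaling function and of the wavelet in terms of two explicit matrices of size $k-1$. For $k=2$ they are the numbers $(1\pm\sqrt3)/4$, and the spectrum rises from $0$ at $\alpha\approx0.550$ to $1$ at $\alpha_0=3/2$.

For every $k$ the increasing part occupies a non-degenerate interval. Its left end is $-\log_2\varrho$, where $\varrho$ is the joint spectral radius. By irreducibility there is an operator norm with $\|M_i\|\leq\varrho$ (see \cite{Jungers}). If $\alpha_0=-\log_2\varrho$, subadditivity forces every product of length $l$ to have norm $\varrho^l$, and so also spectral radius $\varrho^l$. Protasov and Voynov proved that an irreducible semigroup of invertible matrices of spectral radius $1$ is orthogonal in some basis (see \cite{PV}). This would give $|\det M_1^{-1}M_0|=1$, which contradicts Lemma~\ref{irrLem} and the position of the zeros of $Q$.

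\medskip
\paragraph{Example - A single multiplier}
For $\theta=2^{-\kappa}\in(0,1)$ let $u$ be the continuous solution of
$$u(x/2)=\theta u(x)+x,\qquad u((x+1)/2)=\theta u(x)+1-x.$$
Suppose that $1<\kappa<D$ and $\kappa\neq2$. Then $u$ is Lipschitz, and its one-sided derivatives at $1/2$ are $\pm2(1-4\theta)/(1-2\theta)$. So $W$ is a line, $T(q)=1-\kappa q$ and $\gamma_1=1$. Corollary~\ref{irrCor} gives $\dim_HS^\alpha(u)=(\alpha-1)/(\kappa-1)$ for $1\leq\alpha\leq\kappa$, in agreement with \cite{All20}. Here every exponent below $\kappa$ is produced by long blocks of one letter.

\medskip
\paragraph{Example - Two factors}
Let $D=2$ and $1/2<\theta<p<1$, so that $\kappa<1$. Let $u$ be as above, and let $R$ and $v$ be the continuous solutions of
\begin{align*}
R(x/2)&=pR(x),&R((x+1)/2)&=(1-p)R(x)+p,\\
v(x/2)&=\theta v(x)+R(x),&v((x+1)/2)&=\theta v(x)+1-R(x).
\end{align*}
The curves $(R,u)$ and $(R,v)$ have the same two factors, with
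$$T_1(q)=\log_2(p^q+(1-p)^q),\qquad T_2(q)=1-\kappa q,\qquad\alpha_0=\kappa.$$
The node adds nothing to (\ref{plan}), since $R$ and $v$ are H\"older continuous with exponent $-\log_2p$ and $u$ is H\"older continuous with exponent $\kappa$. For $(R,u)$ the space $W$ is the direct sum of the factors. The spectrum equals $H_1(\alpha)$ for $\alpha<\kappa$ and jumps to $1$ at $\alpha=\kappa$. For $(R,v)$ the only invariant line is the one spanned by $R$, so $2\to1$. The spectrum follows $H_1$ up to the point whose tangent passes through $(\kappa,1)$, and it follows that tangent afterwards.

\end{document}
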